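\documentclass{scrartcl}
\usepackage[a4paper,margin=24mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,stmaryrd,booktabs}
\usepackage[hidelinks]{hyperref}

\renewcommand{\vec}[1]{\bm{#1}}
\newcommand{\jump}[1]{\llbracket #1 \rrbracket}
\newcommand{\fnum}{\vec{f}^{\mathrm{num}}}
\newcommand{\Fnum}{F^{\mathrm{num}}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\allowdisplaybreaks

\title{On the Entropy Stability of the van Leer and Steger--Warming Flux Vector Splittings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The flux vector splittings of Steger and Warming (1981) and van Leer (1982) are standard upwind methods for the compressible Euler equations.
Their spectral and positivity properties are well understood, but, to our knowledge, it has remained open whether they satisfy a discrete entropy inequality.
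We prove that they do, for the physical entropy and for arbitrary pairs of states.
The van Leer flux is entropy-stable for all adiabatic constants $1<\gamma\le3$, and the Steger--Warming flux for $1<\gamma\le5/3$.
The established theory of entropy-satisfying splittings cannot give this result, since neither scheme has a split numerical entropy flux.
We then extend the analysis to explicit time stepping on unstructured meshes in any dimension, with $\gamma<3$ for the van Leer flux.
The fully discrete cell entropy inequality holds under a CFL condition whose constant depends only on $\gamma$, uniformly in the Mach number, the size of the jumps, and the distance to vacuum.
\end{abstract}

\section{Introduction}

For the compressible Euler equations of an ideal gas,
\begin{equation}\label{euler}
  \partial_t\vec u+\partial_x\vec f(\vec u)=\vec0,
\end{equation}
one of the simplest ways to obtain an upwind method is to split the flux as $\vec f=\vec f^++\vec f^-$ and to use the finite volume scheme
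\begin{equation}\label{FV}
  \partial_t\vec u_i+\frac{\fnum(\vec u_i,\vec u_{i+1})-\fnum(\vec u_{i-1},\vec u_i)}{\Delta x_i}=\vec0,
  \qquad
  \fnum(\vec u_-,\vec u_+)=\vec f^+(\vec u_-)+\vec f^-(\vec u_+).
\end{equation}
The best-known splittings are due to Steger and Warming~\cite{SW} and van Leer~\cite{vL}.
They need no Riemann solver, reduce to one-sided differences in supersonic flow, and are textbook material~\cite[Chapter~8]{Toro}.
Recently, flux vector splittings have received renewed attention in high-order summation-by-parts (SBP) methods~\cite{upwindSBP}.

Much is known about the stability of these two schemes.
The eigenvalues of the split Jacobians have the desired signs for $1<\gamma\le5/3$ in the case of Steger and Warming~\cite{Lerat,WJ}, and for $1<\gamma\le3$ in the case of van Leer~\cite{vL}; a detailed proof of the latter fact was given by Xie and Li~\cite{XL}.
Gressier et al.~\cite{GVM} proved that both schemes keep the density and the pressure positive under a CFL condition.
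Wang and Liu~\cite{WL} studied positivity of flux splittings in the sense of Lax and Liu.
None of these properties implies a discrete entropy inequality, which is the usual guarantee that limits of numerical solutions obey the second law of thermodynamics~\cite{HLvL,Tadmor2003}.

Entropy inequalities are available for other splittings.
Examples are kinetic schemes~\cite{KP} and the entropy flux-splittings of Chen and LeFloch~\cite{CL}, which Bouchut~\cite{Bouchut2003} characterized in terms of BGK models.
In these works, the entropy flux is split along with the flux, so that the two states at an interface can be treated separately.
This is impossible for the two classical schemes, see Remark~\ref{rem:nosplit}.
We are not aware of an earlier proof of entropy stability for either of them.

In this work, we estimate the entropy production in Tadmor's condition~\cite{Tadmor1987} directly.
First, we move supersonic states to the sonic line at constant mass flux and specific entropy.
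Next, we eliminate the temperature ratio with weights depending on both split mass fluxes, which leaves elementary inequalities.
For the fully discrete schemes, we combine a coercivity estimate on compact sets with a separate argument for large jumps.
Table~\ref{tab:results} lists the results.
They cover the whole range $1<\gamma\le5/3$ of physical ideal gases.

\begin{table}[htbp]
\centering
\caption{Adiabatic constants for which the cell entropy inequality is proved for all states.}
\label{tab:results}
\begin{tabular}{lll}
\toprule
Splitting & Semi-discrete & Fully discrete (Theorem~\ref{thm:mesh})\\
\midrule
van Leer & $1<\gamma\le3$ (Theorem~\ref{thm:vL}) & $1<\gamma<3$\\
Steger--Warming & $1<\gamma\le5/3$ (Theorem~\ref{thm:SW}) & $1<\gamma\le5/3$\\
\bottomrule
\end{tabular}
\end{table}

The remaining sections proceed as follows.
Section~\ref{sec:setting} introduces the splittings and their entropy production.
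Supersonic states are treated in Section~\ref{sec:supersonic}.
The semi-discrete results are proved in Section~\ref{sec:semi}, where we also give counterexamples for related cases.
Section~\ref{sec:full} is devoted to explicit time stepping, and Section~\ref{sec:summary} collects the results and the questions left open.

\section{Flux vector splittings and entropy production}\label{sec:setting}

We write $\vec u=(\varrho,\varrho v,\varrho\vec v_\perp,\varrho E)$, where $v$ is the velocity in the direction $x$ and $\vec v_\perp$ contains the tangential components.
With
\[
  n=\frac1{\gamma-1},\qquad N=2n+1=\frac{\gamma+1}{\gamma-1},
\]
the gas is described by $p=\varrho T$ and $E=nT+(v^2+|\vec v_\perp|^2)/2$, and the flux is $\vec f=v\vec u+p\,(0,1,\vec0,v)$.
The speed of sound is $c=\sqrt{\gamma T}$ and the Mach number is $M=v/c$.
The admissible states, $\varrho>0$ and $T>0$, form a convex cone $\mathcal A$.
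We use the entropy pair $U=-\varrho s$, $F=Uv$ with $s=n\ln T-\ln\varrho$.
Its entropy variables and potential are
\[
  \vec\omega=U'(\vec u)=\Bigl(n+1-s-\frac{v^2+|\vec v_\perp|^2}{2T},\ \frac vT,\ \frac{\vec v_\perp}T,\ -\frac1T\Bigr),
  \qquad \psi=\vec\omega\cdot\vec f-F=\varrho v.
\]
Jumps are denoted by $\jump{\psi}=\psi_+-\psi_-$, and $g(t)=t-1-\ln t\ge0$ for $t>0$.

\subsection{The two splittings}

Let $R$ be the linear map reversing the sign of the normal momentum.
Both splittings satisfy $\vec f^-(\vec u)=-R\vec f^+(R\vec u)$ and have the form
\begin{equation}\label{form}
  \vec f^+=m\Bigl(1,\ w,\ \vec v_\perp,\ \varepsilon+\frac{w^2+|\vec v_\perp|^2}2\Bigr),\qquad m\ge0.
\end{equation}
For $M\le-1$, we have $m=0$, and all terms containing the factor $m$ are understood to vanish.
For $M\ge1$, we have $\vec f^+=\vec f$, i.e.,
\begin{equation}\label{super}
  m=\varrho v,\qquad w=v+\frac Tv,\qquad \varepsilon=nT-\frac{T^2}{2v^2}.
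\end{equation}
For $|M|\le1$, the van Leer splitting is given by
\begin{equation}\label{vL}
  m=\varrho c\,\frac{(1+M)^2}4,\qquad w=\frac{(\gamma-1)v+2c}\gamma,\qquad
  \varepsilon=\frac{w^2}{2(\gamma^2-1)}=\frac{n^2w^2}{2N}.
\end{equation}
In the same range, the Steger--Warming flux $\vec f^+$ is the sum of two vectors of the form~\eqref{form}, with
\begin{equation}\label{SW}
  (m,w,\varepsilon)=\Bigl(\frac{\varrho(v+c)}{2\gamma},\ v+c,\ (n-\tfrac12)c^2\Bigr)
  \quad\text{and}\quad
  (m,w,\varepsilon)=\Bigl(\frac{\varrho\max(v,0)}{n+1},\ v,\ 0\Bigr).
\end{equation}
These are the contributions of the eigenvalues $v+c$ and $v$.
In both cases, $\vec f^+$ is locally Lipschitz continuous.

Unless stated otherwise, we assume $1<\gamma\le3$ (i.e., $N\ge2$) for the van Leer splitting and $1<\gamma\le5/3$ (i.e., $n\ge3/2$) for the Steger--Warming splitting.
Then $w>0$ and $\varepsilon>0$ whenever $m>0$.

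\subsection{Tadmor's condition}

\begin{definition}
The scheme~\eqref{FV} is entropy-stable if there is a function $\Fnum$ with $\Fnum(\vec u,\vec u)=F(\vec u)$ such that, for all $\vec u_-,\vec u_0,\vec u_+\in\mathcal A$,
\begin{equation}\label{cell}
  \vec\omega_0\cdot\bigl(\fnum(\vec u_0,\vec u_+)-\fnum(\vec u_-,\vec u_0)\bigr)\ge\Fnum(\vec u_0,\vec u_+)-\Fnum(\vec u_-,\vec u_0).
\end{equation}
\end{definition}

We use the following criterion of Tadmor~\cite{Tadmor1987}; see \cite[Lemma~2.1]{AR} for a proof of both implications.
A scheme with a consistent flux is entropy-stable if and only if
\begin{equation}\label{tadmor}
  D:=\jump\psi-\jump{\vec\omega}\cdot\fnum(\vec u_-,\vec u_+)\ge0
  \qquad\text{for all }\vec u_\pm\in\mathcal A.
\end{equation}

\begin{remark}\label{rem:nosplit}
For the splittings above, \eqref{cell} cannot hold with $\Fnum=F^+(\vec u_-)+F^-(\vec u_+)$.
Indeed, choosing $\vec u_+=\vec u_0$, exchanging $\vec u_0$ and $\vec u_-$, and adding the two inequalities would give
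$(\vec\omega_0-\vec\omega_-)\cdot(\vec f^+(\vec u_0)-\vec f^+(\vec u_-))\ge0$.
Take $M_0>-1\ge M_-$ and let $\varrho_-\to\infty$ at fixed velocity and temperature.
The left-hand side is $-m_0\ln\varrho_-+\mathcal O(1)$, a contradiction.
\end{remark}

To treat both sides of the interface alike, we set $a=\vec u_-$ and $b=R\vec u_+$.
Thus, $v_a$ and $v_b$ are the velocities towards the interface, and $\fnum=\vec f^+(a)-R\vec f^+(b)$.
We write $\bar m_a$ for the value of $m$ at $Ra$, so that $m_a-\bar m_a=\varrho_av_a$, and define
\[
  G_{ab}=\frac{\varepsilon_a+(w_a+v_b)^2/2}{T_b},\qquad
  G_a=\frac{\varepsilon_a+(w_a-v_a)^2/2}{T_a}.
\]
By~\eqref{super}, $G_a=n$ if $M_a\ge1$.
We have $\vec\omega(R\vec u)=R\vec\omega(\vec u)$ and, for vanishing tangential velocities,
\begin{equation}\label{contract}
  \vec\omega_a\cdot\vec f^+(a)=m_a(n+1-s_a-G_a),\qquad
  R\vec\omega_b\cdot\vec f^+(a)=m_a(n+1-s_b-G_{ab}).
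\end{equation}
Inserting this in~\eqref{tadmor} yields
\begin{equation}\label{D}
  D=(m_a-m_b)(s_b-s_a)+m_a(G_{ab}-G_a)+m_b(G_{ba}-G_b)-\varrho_av_a-\varrho_bv_b.
\end{equation}
Tangential velocities add the nonnegative term $\frac12(m_a/T_b+m_b/T_a)|\jump{\vec v_\perp}|^2$.
Hence, it suffices to prove~\eqref{tadmor} in one space dimension, which we consider from now on.

\section{Supersonic states}\label{sec:supersonic}

For a state with $|M|>1$, consider the curve of states with the same $\varrho v$ and the same $s$.
Parametrized by the speed $\xi=|v|$, it satisfies $T(\xi)\propto\xi^{-1/n}$ and becomes sonic at $\xi=\hat c:=(|v|c^{2n})^{1/N}$, where $c<\hat c<|v|$.
We denote this sonic state by a hat, and set $\hat a=a$ if $|M_a|\le1$.
Moreover, we define
\[
  j_a=\hat\varrho_a\hat c_a,\quad j_b=\hat\varrho_b\hat c_b,\quad
  \alpha=\frac{1+\hat M_a}2,\quad\beta=\frac{1+\hat M_b}2,\quad\vartheta=\frac{\hat c_a}{\hat c_b},
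\]
so that $\alpha,\beta\in[0,1]$ and
\[
  \varrho_av_a=j_a(2\alpha-1),\qquad \Sigma:=s_b-s_a=\ln(j_a/j_b)-N\ln\vartheta.
\]
Replacing $a,b$ by $\hat a,\hat b$ changes only $G_{ab}$ and $G_{ba}$ in~\eqref{D}.

\begin{lemma}\label{lem:cone}
If $-1<M\le1$, then $\varepsilon\ge n^2w^2/(2N)$.
\end{lemma}
\begin{proof}
Equality holds for the van Leer splitting.
For the Steger--Warming splitting, let $c=1$ and $\alpha=(1+M)/2$.
If $M\le0$, then $w\le1$ and $\varepsilon=n-\frac12\ge n^2/(2N)$.
If $M\ge0$, then~\eqref{SW} gives
\[
  w=\frac{2n\alpha^2+M^2}{n\alpha+M},\qquad
  2\varepsilon=\frac{n^2\alpha\,((2n-1)\alpha+2M)}{(n\alpha+M)^2}.
\]
The claim follows by multiplying $2n\alpha^2+M^2\le N\alpha$ and $2n\alpha^2+M^2\le(2n-1)\alpha+2M$.
The first bound uses $M\le\alpha\le1$.
The second uses $M^2\le M$ and $\alpha-M=1-\alpha\le2n\alpha(1-\alpha)$.
\end{proof}

\begin{lemma}\label{lem:paths}
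Let $M_a>-1$.
\begin{enumerate}
\item[(i)] If $M_b>1$, then $G_{ab}\ge G_{a\hat b}$.
\item[(ii)] If $M_b<-1$ and $M_a\le1$, then, with $T(\xi)$ taken along the curve through $b$,
\[
  G_{ab}-G_{a\hat b}\ge\int_{\hat c_b}^{|v_b|}\frac{N}{2n\xi T(\xi)}\Bigl(\xi-\frac{n+1}Nw_a\Bigr)^2\mathrm d\xi\ge0.
\]
\item[(iii)] If $M_a>1$, let $a^\circ$ be the state with speed $\xi^\circ=\max(\hat c_a,-v_b)$ on the curve through $a$. Then
\[
  G_{ab}\ge G_{a^\circ b}+\frac{(w_a-w_{a^\circ})^2}{2T_b}.
\]
If $\xi^\circ>\hat c_a$, then $G_{a^\circ b}=n\bigl(\hat c_a^N/(|v_b|c_b^{2n})\bigr)^{1/n}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) follows from $w_a>0$, $v_b>\hat v_b>0$, and $T_b<\hat T_b$.
For (ii), we compute
\[
  \frac{\mathrm d}{\mathrm d\xi}\frac{\varepsilon_a+(w_a-\xi)^2/2}{T(\xi)}
  =\frac1{n\xi T(\xi)}\Bigl(\frac N2\Bigl(\xi-\frac{n+1}Nw_a\Bigr)^2+\varepsilon_a-\frac{n^2w_a^2}{2N}\Bigr)
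\]
and apply Lemma~\ref{lem:cone}.
For (iii), \eqref{super} gives, along the supersonic part of the curve through $a$,
\begin{equation}\label{curve}
  \frac{\mathrm dw}{\mathrm d\xi}=1-\frac1{M^2}\in[0,1),\qquad
  \frac{\mathrm d}{\mathrm d\xi}\Bigl(\varepsilon+\frac{w^2}2\Bigr)=\xi\frac{\mathrm dw}{\mathrm d\xi}.
\end{equation}
Thus, $T_b(G_{ab}-G_{a^\circ b})=\int_{\xi^\circ}^{v_a}(\xi+v_b)\,\mathrm dw$.
On the path of integration, $\xi+v_b$ has the sign of $\xi-\xi^\circ$, and $|\xi+v_b|\ge|\xi-\xi^\circ|\ge|w-w_{a^\circ}|$.
This proves the inequality.
If $\xi^\circ=-v_b$, then~\eqref{super} gives $G_{a^\circ b}=nT(\xi^\circ)/T_b$, which is the stated value.
\end{proof}

We call a pair $(a,b)$ \emph{one-sided} if $M_a>1$ and $M_b<-1$, or vice versa.
In this case, both $\vec u_-$ and $\vec u_+$ move supersonically in the same direction.

\begin{lemma}\label{lem:onesided}
If $M_a>1$ and $M_b<-1$, then
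\[
  D\ge j_a\Bigl(g(j_b/j_a)+Ng(\vartheta)+\frac{(w_a-w_{a^\circ})^2}{2T_b}\Bigr)\ge0.
\]
\end{lemma}
\begin{proof}
Here, \eqref{D} reduces to $D=j_a\bigl(g(j_b/j_a)-N\ln\vartheta+G_{ab}-n\bigr)$.
By Lemma~\ref{lem:paths}(iii), it suffices to show $G_{a^\circ b}\ge n+N(\vartheta-1)$.
If $\xi^\circ>\hat c_a$, then $G_{a^\circ b}=n\vartheta^{N/n}$ and Bernoulli's inequality applies.
Otherwise, $a^\circ=\hat a$, and Lemma~\ref{lem:paths}(ii) gives
$G_{\hat ab}\ge G_{\hat a\hat b}=n+N(\vartheta-1)+\frac{\gamma N}2(\vartheta-1)^2$.
\end{proof}

Now let $(a,b)$ be a pair that is not one-sided.
We set $G^\circ_{ab}=G_{a\hat b}$ if $M_a\le1$, and $G^\circ_{ab}=G_{a^\circ\hat b}$ if $M_a>1$, where $a^\circ$ is formed with $\hat b$ in place of $b$.
We define $G^\circ_{ba}$ symmetrically, and denote by $D^\circ$ the right-hand side of~\eqref{D} with $G^\circ_{ab},G^\circ_{ba}$ in place of $G_{ab},G_{ba}$.
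By Lemma~\ref{lem:paths},
\begin{equation}\label{Dcirc}
  D=D^\circ+m_a(G_{ab}-G^\circ_{ab})+m_b(G_{ba}-G^\circ_{ba}),
\end{equation}
where the last two terms are nonnegative.

\begin{lemma}\label{lem:exceptional}
Suppose that $(a,b)$ is not one-sided and $m_a>0$.
Then either $G^\circ_{ab}=G_{\hat a\hat b}$, or we are in the \emph{exceptional case} $\alpha=1$, $\vartheta<1-2\beta$, where
\begin{equation}\label{exceptional}
  G^\circ_{ab}\ge n+N(\vartheta-1)+2\beta+\kappa(1-\vartheta)^2,\qquad
  \kappa:=\frac N{2\gamma}=n-\frac12+\frac1{2(n+1)}.
\end{equation}
\end{lemma}
\begin{proof}
If $G^\circ_{ab}\ne G_{\hat a\hat b}$, then $M_a>1$ and $\hat c_a<-\hat v_b=(1-2\beta)\hat c_b$.
Lemma~\ref{lem:paths}(iii) and the weighted inequality of arithmetic and geometric means give
\[
  G^\circ_{ab}+(1-2\beta)=n\Bigl(\frac{\vartheta^N}{1-2\beta}\Bigr)^{1/n}+(1-2\beta)\ge(n+1)\vartheta^{N/(n+1)}.
\]
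The right-hand side has second derivative at least $2\kappa$ on $(0,1]$.
Taylor's theorem at $\vartheta=1$ yields~\eqref{exceptional}.
\end{proof}

\section{Semi-discrete entropy stability}\label{sec:semi}

It remains to prove $D^\circ\ge0$ for pairs that are not one-sided.
We keep some remainder terms, since they are needed in Section~\ref{sec:full}.
The abbreviation ``sym.'' stands for the preceding term in square brackets with $a$ and $b$ exchanged, which also exchanges $\alpha$ with $\beta$ and $\vartheta$ with $1/\vartheta$.

\subsection{The van Leer splitting}

Let $k(t)=1-2(1-t)/N$.
By~\eqref{vL}, we have $m_a=j_a\alpha^2$, $\bar m_a=j_a(1-\alpha)^2$, and
\begin{equation}\label{vLvector}
  \vec f^+(\hat a)=m_a\vec V\bigl(k(\alpha)\hat c_a\bigr),\qquad
  \vec V(t)=\Bigl(1,\ \frac{\gamma+1}\gamma t,\ \frac N2t^2\Bigr).
\end{equation}

\begin{lemma}\label{lem:vL}
For the van Leer splitting and every pair that is not one-sided,
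\[
  D^\circ\ge\Bigl[\frac{(m_a-\bar m_b)^2}{4(j_a+j_b)}+\kappa m_a\bigl(k(\alpha)\vartheta-k(1-\beta)\bigr)^2\Bigr]+\text{sym.}
\]
\end{lemma}
\begin{proof}
\emph{Step 1: Linearization in $\vartheta$.}
With $\tau=k(\alpha)\vartheta$, expanding at $\tau=k(1-\beta)$ gives
\begin{align*}
  G_{\hat a\hat b}&=\frac{\gamma N}2\tau^2+(\gamma+1)(2\beta-1)\tau+\frac\gamma2(2\beta-1)^2\\
  &=(N+2\beta)\tau-(n+1)+\frac{2(N+1)}N\beta^2+\frac{\gamma N}2\bigl(\tau-k(1-\beta)\bigr)^2.
\end{align*}
Choosing $\hat b=R\hat a$ shows that $G_a=n+2(N-1)(1-\alpha)^2/N$.
We claim that
\[
  G^\circ_{ab}\ge(N+2\beta)\tau-(n+1)+\frac{2(N+1)}N\beta^2+\kappa\bigl(\tau-k(1-\beta)\bigr)^2.
\]
Since $\kappa\le\gamma N/2$, only the exceptional case has to be checked.
There, $\tau=\vartheta<1-2\beta\le k(1-\beta)\le1$ and $2\beta(1-\vartheta)\ge4\beta^2\ge2(N+1)\beta^2/N$, so the claim follows from~\eqref{exceptional}.
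Hence, $D^\circ$ is at least the sum of the two terms with the factor $\kappa$ and of
\[
  D_0=(m_a-m_b)\Sigma+\Bigl[m_a\Bigl((N+2\beta)k(\alpha)\vartheta-N+\frac{2(N+1)}N\beta^2-\frac{2(N-1)}N(1-\alpha)^2\Bigr)-j_a(2\alpha-1)\Bigr]+\text{sym.}
\]
It remains to bound $D_0$.
By continuity, we may assume $\alpha,\beta>0$.
By homogeneity in $(j_a,j_b)$, we may assume $m_a=A^2$ and $m_b=B^2$ with $A,B>0$ and $A+B=1$.
Then $j_a=A^2/\alpha^2$ and $j_b=B^2/\beta^2$.

\emph{Step 2: Elimination of $\vartheta$.}
Let $\ell_A=N-4A^2/N$ and $\ell_B=N-4B^2/N=(N+2B)k(A)$.
Both numbers are positive, and $N(A^2-B^2)=A^2\ell_B-B^2\ell_A$.
Thus, the terms of $D_0$ containing $\vartheta$ are
\[
  A^2\bigl((N+2\beta)k(\alpha)\vartheta-\ell_B\ln\vartheta\bigr)+B^2\bigl((N+2\alpha)k(\beta)\vartheta^{-1}-\ell_A\ln\vartheta^{-1}\bigr).
\]
From $g\ge0$, we obtain
\[
  (N+2\beta)k(\alpha)\vartheta-\ell_B\ln\vartheta\ge\ell_B\Bigl(1+\ln\frac{N+2\beta}{N+2B}+\ln\frac{k(\alpha)}{k(A)}\Bigr),
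\]
and similarly for the second term.
Equality holds for $(\alpha,\beta,\vartheta)=(A,B,1)$, where $D_0=0$.
The resulting lower bound separates in $\alpha$ and $\beta$:
\[
  D_0\ge\bigl(\varphi(\alpha)-\varphi(A)\bigr)+\bigl(\tilde\varphi(\beta)-\tilde\varphi(B)\bigr),
\]
where $\tilde\varphi$ is obtained by exchanging $A$ and $B$ in
\begin{align*}
  \varphi(t)={}&-2(A^2-B^2)\ln t-A^2\frac{2t-1}{t^2}-\frac{2(N-1)}NA^2(1-t)^2+\frac{2(N+1)}NB^2t^2\\
  &+A^2\ell_B\ln k(t)+B^2\ell_A\ln(N+2t).
\end{align*}

\emph{Step 3: Monotonicity.}
To differentiate the last two terms, we use
\[
  \frac{\ell_B}{N-2+2t}=1+\frac{2(1-t)}N+\frac{4((1-t)^2-B^2)}{N(N-2+2t)},\qquad
  \frac{\ell_A}{N+2t}=1-\frac{2t}N+\frac{4(t^2-A^2)}{N(N+2t)}.
\]
Set $P=Bt+A(1-t)$, so that $B^2t^2-A^2(1-t)^2=(t-A)P$.
Collecting terms gives
\[
  \varphi'(t)=(t-A)\Bigl(\frac{2(1+t+2t^2)P}{t^3}+\frac{8B^2(t+A)}{N(N+2t)}-\frac{8A^2(1-t+B)}{N(N-2+2t)}\Bigr).
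\]
For $0<t\le1$ and $N\ge2$, the last fraction is at most $2(A(1-t)+B)/t\le2P/t^2$.
Hence, the large parenthesis is at least $2P/t^3$.

Let $\eta(t)=A^2(1-t)^2/t^2$.
This function decreases, $\eta(A)=m_b$, and $\eta(\alpha)=\bar m_a$.
For $t$ between $A$ and $\alpha$, we have $|\eta'(t)|\le2\max(1,j_a)/t$.
Therefore,
\[
  \varphi(\alpha)-\varphi(A)\ge\int_A^\alpha\bigl(m_b-\eta(t)\bigr)\frac{2\,\mathrm dt}t\ge\frac{(m_b-\bar m_a)^2}{2\max(1,j_a)}.
\]
Finally, $1=(A+B)^2\le2(j_a+j_b)$.
The same argument applies to $\tilde\varphi$.
\end{proof}

Combining Lemmas~\ref{lem:onesided} and~\ref{lem:vL} with~\eqref{Dcirc} proves our first main result.

\begin{theorem}\label{thm:vL}
For $1<\gamma\le3$, the van Leer flux satisfies~\eqref{tadmor} for all admissible states in any dimension.
Thus, the scheme~\eqref{FV} is entropy-stable.
\end{theorem}

\subsection{The Steger--Warming splitting}

Let $X=j_a\alpha$, $Y=j_b\beta$, and
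\[
  t_a=\min(X,j_a-X),\qquad t_b=\min(Y,j_b-Y),\qquad z=t_a-t_b.
\]
By~\eqref{SW}, $m_a=X-t_a/(n+1)$ and $m_b=Y-t_b/(n+1)$.

\begin{lemma}\label{lem:SWsplit}
For the Steger--Warming splitting and every pair that is not one-sided,
\[
  D^\circ\ge D_0:=(m_a-m_b)\Sigma+\Bigl[X\bigl((n-\tfrac12)(\vartheta^2-1)+2\alpha\vartheta+2\beta-4\bigr)+j_a\Bigr]+\text{sym.}
\]
If $X,Y>0$ and $X+Y=1$, then $D_0=\mathcal G-z\Sigma/(n+1)$, where
\begin{equation}\label{calG}
\begin{aligned}
  \mathcal G={}&g(j_a)+g(j_b)+2XY\bigl(g(1/j_a)+g(1/j_b)\bigr)+2X^2g(\vartheta/j_a)+2Y^2g\bigl(1/(\vartheta j_b)\bigr)\\
  &+(n-\tfrac12)\bigl(Xg(\vartheta^2)+Yg(\vartheta^{-2})\bigr).
\end{aligned}
\end{equation}
\end{lemma}
\begin{proof}
The quantity $m_a(G_{\hat a\hat b}-G_a)$ is additive over the two vectors in~\eqref{SW}.
The second one contributes a nonnegative amount.
The first one contributes
\[
  X\Bigl((n-\tfrac12)(\vartheta^2-1)+\frac{(2\alpha\vartheta+2\beta-1)^2-1}2\Bigr)
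  \ge X\bigl((n-\tfrac12)(\vartheta^2-1)+2\alpha\vartheta+2\beta-2\bigr).
\]
In the exceptional case, $\alpha=1$ and $m_a=X$, and the right-hand side equals
$X\bigl(N(\vartheta-1)+2\beta+(n-\frac12)(\vartheta-1)^2\bigr)$.
By~\eqref{exceptional}, it is still a lower bound for $m_a(G^\circ_{ab}-G_a)$.
Together with $\varrho_av_a=2X-j_a$, this gives $D^\circ\ge D_0$.

For the identity, insert $\alpha=X/j_a$ and $\beta=Y/j_b$.
The logarithms in $\mathcal G$ add up to $(X-Y)\Sigma$, and its other terms agree with the two square brackets in $D_0$.
\end{proof}

\begin{lemma}\label{lem:SW}
If $n\ge3/2$, then $D_0\ge z^2/(100(j_a+j_b))$.
\end{lemma}
\begin{proof}
By continuity, homogeneity, and symmetry, we may assume $X,Y>0$, $X+Y=1$, and $z\ge0$.
Since $j_a+j_b\ge1$, it suffices to prove $D_0\ge z^2/100$.
Set $\delta=X-Y$ and $e=z/(n+1)$.
Then $z\le X$ and $e\le0.4z$.
For $r<1$,
\begin{equation}\label{legendre}
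  \min_{t>0}\bigl(g(t)+r\ln t\bigr)=-h(r),\qquad h(r)=r+(1-r)\ln(1-r).
\end{equation}
We have $h(r)\le r^2/2$ for $r\le0$.
Moreover, $h(r)\le0.6r^2$ for $0\le r\le0.4$, since $h(r)/r^2$ increases and $h(0.4)<0.094$.

We distribute $-e\Sigma$ over the terms of~\eqref{calG} using
\[
  -\Sigma=2X\ln\frac\vartheta{j_a}-2Y\ln\frac1{\vartheta j_b}+(n-\tfrac12)\bigl(X\ln\vartheta^2-Y\ln\vartheta^{-2}\bigr)+\delta\ln(j_aj_b).
\]
Applying~\eqref{legendre} with $r=e/X$, $-e/Y$, $e$, and $-e$ yields
\[
  D_0\ge Q(j_a)+Q(j_b)-\bigl(1.2+1+0.6(n-\tfrac12)\bigr)e^2\ge Q(j_a)+Q(j_b)-1.12\,ez,
\]
where $Q(j)=g(j)+2XYg(1/j)+e\delta\ln j$.
Note that $1.12\,ez\le0.448z^2$.
Again by~\eqref{legendre},
\begin{equation}\label{Qlow}
  Q(j)\ge-0.6e^2\delta^2\ge-0.24\,ez|\delta|\qquad\text{for all }j>0.
\end{equation}

\emph{Case 1: $t_b=Y$.}
Then $z=\min(\delta,j_a-1)$, so $Q(j_a)\ge g(1+z)+e\delta\ln(1+z)$.
On $[0,1]$, we have $\ln(1+z)\ge0.69z$ and $g(1+z)\ge3z^2/(6+4z)$.
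Using~\eqref{Qlow} for $j_b$ and $\delta\ge z$, we get
\begin{align*}
  D_0&\ge g(1+z)-ez(1.12-0.45z)\ge z^2\Bigl(\frac3{6+4z}-0.448+0.18z\Bigr)\\
  &=z^2\,\frac{0.312-0.712z+0.72z^2}{6+4z}\ge0.013z^2.
\end{align*}

\emph{Case 2: $t_b=j_b-Y$.}
Set $\zeta=1-j_b$.
From $t_a\le X$ and $j_b\le2Y$, we obtain $z\le\zeta<1$ and $\delta\le\zeta$.
If $\delta\le0$, then $Q(j_b)\ge z^2/2+e|\delta|z$, and~\eqref{Qlow} for $j_a$ gives $D_0\ge0.052z^2$.
If $\delta>0$, then $e\delta\le0.4\zeta^2$ and $Q(j_a)\ge-0.096\zeta^4$.
Power series expansions give
\[
  g(1-\zeta)+0.4\zeta^2\ln(1-\zeta)\ge\frac{\zeta^2}2-\frac{\zeta^3}{15},\qquad
  2XYg\Bigl(\frac1{1-\zeta}\Bigr)\ge\frac{1-\zeta^2}2\cdot\frac{\zeta^2}{2(1-\zeta)}\ge\frac{\zeta^2}4.
\]
Hence, $D_0\ge(\frac12-\frac1{15}+\frac14-0.096-0.448)\zeta^2\ge0.13z^2$.
\end{proof}

Lemmas~\ref{lem:onesided}, \ref{lem:SWsplit}, and~\ref{lem:SW} together with~\eqref{Dcirc} give the second main result.

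\begin{theorem}\label{thm:SW}
For $1<\gamma\le5/3$, the Steger--Warming flux satisfies~\eqref{tadmor} for all admissible states in any dimension.
Thus, the scheme~\eqref{FV} is entropy-stable.
\end{theorem}

\begin{remark}
Condition~\eqref{tadmor} is what SBP flux differencing methods require of their surface flux~\cite{CS,Ranocha2018}.
Thus, both splittings can be used at the interfaces of these high-order methods without losing entropy stability.
\end{remark}

\begin{remark}\label{rem:SWfail}
Theorem~\ref{thm:SW} fails for $\gamma\ge2.99$.
Take $(\varrho,v,c)_-=(1,0,1)$ and $(\varrho,v)_+=(1/(2\gamma),1)$ with $T_+<1/\gamma$.
Then~\eqref{D} reads
\[
  2\gamma D=\ln(2\gamma)+n\ln(\gamma T_+)+\frac{n-1/2}{T_+}-n.
\]
For $\gamma\ge3$, this tends to $-\infty$ as $T_+\to0$.
For $2.99\le\gamma<3$ and $T_+=(3-\gamma)/2$, it is at most $\ln6+\frac12\ln0.015<0$.
\end{remark}

\begin{remark}
The closely related AUSM flux~\cite{AUSM} is not entropy-stable for any $\gamma>1$.
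For $M_-=-M_+=M$, its convective part vanishes, and its interface pressure is $(p_-+p_+)/2+\mathcal O(M)$.
Thus, $D=\frac\gamma2M\jump p\,(1/c_--1/c_+)+\mathcal O(M^2)$, which changes sign with $M$ if $\jump p\jump c\ne0$.
\end{remark}

\section{Fully discrete entropy stability}\label{sec:full}

A forward Euler step adds an error that is quadratic in the flux differences.
We first show that $D$ controls this error on compact sets.
Afterwards, we remove the dependence on the compact set.

\subsection{Coercivity of the entropy production}

\begin{lemma}\label{lem:coercive}
For every compact set $\mathcal K\subset\mathcal A$, there is a constant $C$ such that
\[
  |\jump{\vec f^+}|^2+|\jump{\vec f^-}|^2\le CD\qquad\text{for all }\vec u_\pm\in\mathcal K.
\]
\end{lemma}
\begin{proof}
In this proof, the constants hidden in $\lesssim$ depend on $\gamma$ and $\mathcal K$.
By symmetry, it suffices to estimate $\jump{\vec f^+}=\vec f^+(Rb)-\vec f^+(a)$.
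This jump vanishes if $M_a<-1$ and $M_b>1$.

Let $M_a>1$ and $M_b<-1$.
By Lemma~\ref{lem:onesided}, the squares of $j_a-j_b$, $\hat c_a-\hat c_b$, and $w_a-w_{a^\circ}$ are $\lesssim D$.
By~\eqref{curve}, $|\vec f(a)-\vec f(a^\circ)|\lesssim|w_a-w_{a^\circ}|$.
The states $a^\circ$ and $Rb$ are the values of one smooth function at $(j_a,\hat c_a,\xi^\circ)$ and $(j_b,\hat c_b,|v_b|)$, and $0\le\xi^\circ-|v_b|\le|\hat c_a-\hat c_b|$.
This proves the claim for one-sided pairs.
For all other pairs, we proceed in three steps.

\emph{Step 1: $|\vec f^+(\hat a)-\vec f^+(R\hat b)|^2\lesssim D$.}
For the van Leer splitting, this follows from~\eqref{vLvector} and Lemma~\ref{lem:vL}.
For the Steger--Warming splitting, we may assume $X,Y>0$ when estimating $D_0$, by continuity.
Set $S=X+Y$ and extend $\mathcal G$ to $S\ne1$ by homogeneity.
Since $g(t)\ge(t-1)^2/(2\max(1,t))$, \eqref{calG} gives
\[
  (j_a-S)^2+(j_b-S)^2+S(\vartheta-1)^2\lesssim\mathcal G.
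\]
If $S<j_a/2$, this implies $1\lesssim\mathcal G$, so $(\vartheta-1)^2\lesssim\mathcal G$ in any case.
Using $j_a(\alpha+\beta-1)=S-j_a+\beta(j_a-j_b)$, we obtain $\Sigma^2+|\hat a-R\hat b|^2\lesssim\mathcal G$.
By Lemma~\ref{lem:SW}, $\mathcal G\le D_0+|z\Sigma|\lesssim D_0+\sqrt{D_0\mathcal G}$.
Hence, $|\hat a-R\hat b|^2\lesssim D_0\le D$, and the Lipschitz continuity of $\vec f^+$ concludes this step.

\emph{Step 2: $|\vec f^+(Rb)-\vec f^+(R\hat b)|^2\lesssim D$.}
Only $M_b<-1$ matters.
By~\eqref{curve}, the left-hand side is $\lesssim(|v_b|-\hat c_b)^4$.
If $m_a\ge j_b/2$, then~\eqref{Dcirc} and Lemma~\ref{lem:paths}(ii) give $(|v_b|-\hat c_b)^3\lesssim D$.
Otherwise, the mass component in Step~1 gives $1\lesssim D$.

\emph{Step 3: $|\vec f^+(a)-\vec f^+(\hat a)|^2\lesssim D$.}
Only $M_a>1$ matters, where $m_a=j_a$.
By~\eqref{Dcirc}, Lemma~\ref{lem:paths}(iii), and~\eqref{curve}, we have $|\vec f(a)-\vec f(a^\circ)|^2\lesssim D$.
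If $a^\circ\ne\hat a$, then
\[
  0<\xi^\circ-\hat c_a=\hat c_b(1-2\beta-\vartheta)\le\hat c_b\bigl(k(1-\beta)-\vartheta\bigr)\le\hat c_b(1-\vartheta).
\]
The square of this quantity is $\lesssim D$, by Lemma~\ref{lem:vL} for the van Leer splitting and by Step~1 for the Steger--Warming splitting.
\end{proof}

\subsection{An interface inequality under a uniform CFL condition}

We use the classical reduction of a fully discrete scheme to two updates at each interface~\cite{HLvL,Bouchut2004}.
For $\lambda>0$, define
\[
  \vec u_-^\lambda=\vec u_--\lambda(\fnum-\vec f_-),\qquad
  \vec u_+^\lambda=\vec u_+-\lambda(\vec f_+-\fnum),\qquad
  \sigma=\max_\pm\,(|v_\pm|+c_\pm).
\]

\begin{lemma}\label{lem:interface}
Let $1<\gamma<3$ for the van Leer splitting and $1<\gamma\le5/3$ for the Steger--Warming splitting.
There is $\nu_0>0$, depending only on $\gamma$, with the following property.
For all $\vec u_\pm\in\mathcal A$ in any dimension and $\nu:=\lambda\sigma\le\nu_0$, the states $\vec u^\lambda_\pm$ are admissible and
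\begin{equation}\label{Pi}
  \Pi:=\frac{U(\vec u_-)+U(\vec u_+)-U(\vec u_-^\lambda)-U(\vec u_+^\lambda)}\lambda-\jump F\ge0.
\end{equation}
\end{lemma}
\begin{proof}
In this proof, all constants depend only on $\gamma$, and $\nu_0\le1/2$ is reduced finitely many times.
A jump in the tangential velocity increases the temperatures of $\vec u^\lambda_\pm$ and leaves their densities unchanged.
Thus, it increases $\Pi$, and we can again work in one dimension.

\emph{Step 1: Properties of the splittings.}
Let $\sigma_a=|v_a|+c_a$ and $q_a=\varrho_a\sigma_a$.
Formulas~\eqref{super}--\eqref{SW} give $m_a\le q_a$ and $m_a+\bar m_a\ge q_a/4$.
If $m_a>0$, they also give
\begin{equation}\label{sizes}
  T_a\lesssim\varepsilon_a\lesssim T_a,\qquad|w_a-v_a|\lesssim c_a,\qquad G_a\lesssim1,
\end{equation}
where the first bound uses $\gamma<3$.
Multiplying $\vec f=\vec f^++\vec f^-$ by $\vec\omega_a$ and using~\eqref{contract} yields
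\begin{equation}\label{Gbar}
  \bar m_a(G_{Ra}-n)=m_a(G_a-n).
\end{equation}
The same statements hold for $b$.

\emph{Step 2: Outflow and inflow.}
We write
\[
  R\vec u_+^\lambda=\tilde b+\lambda R\vec f^+(a),\qquad\tilde b=b+\lambda\vec f^-(b),
\]
and mark the quantities of $\tilde b$ by a tilde and those of $R\vec u_+^\lambda$ by a prime.
In the rest frame of $b$, and in units with $\varrho_b=T_b=1$, \eqref{sizes} shows that $|\tilde b-b|\lesssim\lambda\bar m_b/\varrho_b\le\nu$.
Hence, $\tilde b$ is admissible for small $\nu$, with
\[
  \tilde\varrho_b\ge\varrho_b/2,\qquad T_b/2\le\tilde T_b\le2T_b,\qquad|\tilde v_b-v_b|\le c_b.
\]
Since $R\vec f^+(a)$ is admissible or zero, $\vec u_+^\lambda$ is admissible.
Set $\mu_b=\tilde\varrho_b/\lambda$.
A Taylor expansion of $U$ at $b$, followed by~\eqref{contract} and~\eqref{Gbar}, gives
\begin{equation}\label{outflow}
  \mu_b(\tilde s_b-s_b)\ge\bar m_b(n+1-G_{Rb}-C\nu)\ge\frac{\bar m_b}2-Cm_b\ge\frac{q_b}8-Cm_b.
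\end{equation}
We treat $\vec u_-^\lambda$ symmetrically.
From $\varrho_b'=\lambda(\mu_b+m_a)$ and $\varrho_b/\lambda+\varrho_bv_b=\mu_b+m_b$, we obtain
\[
  \Pi=\Pi_a+\Pi_b,\qquad\Pi_b=\mu_b(s_b'-s_b)+m_a(s_b'-s_a).
\]
Using~\eqref{outflow}, $\mu_b\ln(1+m_a/\mu_b)\le m_a$, and $\varrho_b'\le\varrho_b+\nu\varrho_a$, we find
\begin{equation}\label{Pib}
  \Pi_b\ge\frac{q_b}8-C(m_a+m_b)-m_a\ln\Bigl(\frac{\varrho_b}{\varrho_a}+\nu\Bigr)+n\Theta_b,\qquad
  \Theta_b=\mu_b\ln\frac{T_b'}{\tilde T_b}+m_a\ln\frac{T_b'}{T_a}.
\end{equation}

\emph{Step 3: Mixing.}
The function $\varrho\ln T$ is concave and homogeneous of degree one on $\mathcal A$, hence superadditive.
The state $R\vec u_+^\lambda/\lambda$ is the sum of a mass $\mu_b$ with velocity $\tilde v_b$ and temperature $\tilde T_b$, and a mass $m_a$ with velocity $-w_a$ and temperature $\varepsilon_a/n$.
Therefore,
\begin{equation}\label{Theta0}
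  \Theta_b\ge m_a\ln\frac{\varepsilon_a}{nT_a}\ge-Cm_a.
\end{equation}
If $\mu_b\ge m_a$, we first mix equal masses $m_a$ of both parts.
By~\eqref{sizes}, their common temperature satisfies
\[
  T^\sharp=\frac{\tilde T_b+\varepsilon_a/n}2+\frac{(w_a+\tilde v_b)^2}{8n}\gtrsim\Lambda:=T_a+T_b+(v_a+v_b)^2.
\]
Superadditivity gives $(\mu_b+m_a)\ln T_b'\ge(\mu_b-m_a)\ln\tilde T_b+2m_a\ln T^\sharp$, and thus
\begin{equation}\label{Theta1}
  \Theta_b\ge m_a(\ln\Omega-C)\quad\text{if }\mu_b\ge m_a,\qquad\Omega:=\frac{\Lambda^2}{T_aT_b}.
\end{equation}

\emph{Step 4: Large jumps.}
By symmetry, let $r=\varrho_a/\varrho_b\ge1$.
Then $\mu_a\ge\varrho_a\sigma/(2\nu)\ge m_b$, so~\eqref{Theta1} applies to $\Theta_a$.
Since $\sigma_b\lesssim\sigma_a+\sqrt\Lambda$ and $\Lambda/T_a\le\Omega$, we have
\[
  r=\frac{q_a\sigma_b}{q_b\sigma_a}\lesssim\frac{q_a}{q_b}\sqrt\Omega.
\]
Moreover, $2n\ln t\le t/8+C$ for $t>0$, and $m_b\le q_b$.
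Consequently,
\[
  nm_b\ln\Omega\ge2nm_b\ln r-\frac{q_a}8-Cm_b.
\]
Adding~\eqref{Pib} and its counterpart for $\Pi_a$, and using~\eqref{Theta0} for $\Theta_b$, we arrive at
\[
  \Pi\ge m_a\bigl(-\ln(1/r+\nu)-C\bigr)+m_b\bigl((2n-1)\ln r-C\bigr).
\]
Because $2n>1$, there is $r_0$ such that $\Pi\ge0$ for $r\ge r_0$ and $\nu\le1/(2r_0)$.
For $r\le r_0$ and the same $\nu$, we also have $\mu_b\ge m_a$.
Then~\eqref{Pib} and~\eqref{Theta1} give $\Pi\ge(m_a+m_b)(n\ln\Omega-C)$, which is nonnegative if $\Omega$ exceeds some constant $\Omega_0$.

\emph{Step 5: Bounded jumps.}
In the remaining case, the ratios of the densities and of the temperatures are bounded above and below, and $\jump v^2\le\Omega_0\min(T_-,T_+)$.
By symmetry and scaling, we may assume $v_+\ge0$ and $\varrho_+=T_+=1$.
With the relative entropy $U(\vec u\,|\,\vec u_0)=U(\vec u)-U(\vec u_0)-\vec\omega_0\cdot(\vec u-\vec u_0)$, we have
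\begin{equation}\label{PiD}
  \Pi=D-\frac{U(\vec u_-^\lambda\,|\,\vec u_-)+U(\vec u_+^\lambda\,|\,\vec u_+)}\lambda.
\end{equation}
Let $L$ be the Galilean transformation to the rest frame of $\vec u_+$.
It is linear and preserves relative entropies, and $L\vec u_\pm$ lie in a fixed compact subset of $\mathcal A$.

If $v_+$ exceeds a sufficiently large constant $V_0$, both states are supersonic.
Then $\fnum=\vec f_-$, $\vec u_-^\lambda=\vec u_-$, and
\[
  D=v_-U(\vec u_-\,|\,\vec u_+)+\frac{\jump p\jump v}{T_+}\gtrsim v_+|\jump{L\vec u}|^2.
\]
Furthermore, $L\vec u_+^\lambda-L\vec u_+=-\lambda\bigl(\jump{\vec f(L\vec u)}+v_+\jump{L\vec u}\bigr)$.
Hence, the subtracted term in~\eqref{PiD} is $\lesssim\lambda v_+^2|\jump{L\vec u}|^2\lesssim\nu D$.

If $v_+\le V_0$, the states $\vec u_\pm$ themselves lie in a fixed compact set, and $\lambda\le\nu$.
Since $\vec u_\pm^\lambda-\vec u_\pm=-\lambda\jump{\vec f^\pm}$, Lemma~\ref{lem:coercive} shows that the subtracted term is again $\lesssim\nu D$.
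In both cases, $\Pi\ge0$ for small $\nu$.
\end{proof}

\subsection{Explicit schemes on unstructured meshes}

Consider a polyhedral mesh of $\mathbb R^d$ or of a torus.
For a face $\Gamma$ of a cell $K$, let $\vec n_\Gamma$ be the outer unit normal.
Let $\fnum_\Gamma$ and $\sigma_\Gamma$ be the numerical flux and the speed $\sigma$ in the direction $\vec n_\Gamma$, evaluated with $\vec u_-=\vec u_K$ and the neighboring state $\vec u_+$.
The explicit scheme is
\begin{equation}\label{explicit}
  \vec u_K^{\mathrm{new}}=\vec u_K-\frac{\Delta t}{|K|}\sum_{\Gamma\subset\partial K}|\Gamma|\,\fnum_\Gamma.
\end{equation}

\begin{theorem}\label{thm:mesh}
Let $\gamma$ and $\nu_0$ be as in Lemma~\ref{lem:interface}.
Suppose that all states $\vec u_K$ are admissible and that
\begin{equation}\label{CFL}
  \frac{\Delta t}{|K|}\sum_{\Gamma\subset\partial K}|\Gamma|\,\sigma_\Gamma\le\nu_0\qquad\text{for all }K.
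\end{equation}
Then all $\vec u_K^{\mathrm{new}}$ are admissible, and
\[
  U(\vec u_K^{\mathrm{new}})\le U(\vec u_K)-\frac{\Delta t}{|K|}\sum_{\Gamma\subset\partial K}|\Gamma|\,\Fnum_\Gamma
\]
with the consistent, conservative, and locally Lipschitz continuous two-point entropy flux
\[
  \Fnum=\frac{F_-+F_+}2+\frac{U(\vec u_+^\lambda)-U(\vec u_+)-U(\vec u_-^\lambda)+U(\vec u_-)}{2\lambda},\qquad\lambda=\frac{\nu_0}\sigma.
\]
\end{theorem}
\begin{proof}
The stated properties of $\Fnum$ follow from its definition.
By~\eqref{Pi}, we have
\[
  U(\vec u_-^\lambda)\le U(\vec u_-)-\lambda(\Fnum-F_-)
\]
on every face.
We now use a convex decomposition as in~\cite{PS}.
Set $\theta_\Gamma=\Delta t|\Gamma|\sigma_\Gamma/(\nu_0|K|)$.
Since $\sum_\Gamma|\Gamma|\vec n_\Gamma=\vec0$, the update~\eqref{explicit} equals
\[
  \vec u_K^{\mathrm{new}}=\Bigl(1-\sum_\Gamma\theta_\Gamma\Bigr)\vec u_K+\sum_\Gamma\theta_\Gamma\,(\vec u_-^\lambda)_\Gamma.
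\]
By~\eqref{CFL}, this is a convex combination.
The convexity of $\mathcal A$ and $U$ gives the result, where the terms $F_-$ cancel in the sum over the faces.
\end{proof}

\begin{remark}
Only the usual speeds $|v|+c$ enter~\eqref{CFL}, and no a priori bounds on the numerical solution are assumed.
However, our proof does not provide a numerical value of $\nu_0$.
In particular, we do not claim that it equals the CFL constant for positivity found in~\cite{GVM}.
\end{remark}

\section{Summary and conclusions}\label{sec:summary}

We have shown that the van Leer and Steger--Warming schemes, without any modification, satisfy a cell entropy inequality for the physical entropy of an ideal gas with $1<\gamma\le5/3$.
For the van Leer flux, the semi-discrete result extends to $\gamma\le3$.
The reduction of Section~\ref{sec:supersonic} and the estimates of Section~\ref{sec:semi} apply to arbitrary pairs of states, and they do not rely on a split entropy flux, which does not exist for these schemes.
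In Section~\ref{sec:full}, we have obtained the inequality for explicit time stepping on general meshes, with a CFL constant depending only on $\gamma$.

Two quantitative questions remain open.
The first is the largest admissible value of this CFL constant.
The second is the entropy stability of the Steger--Warming flux for $5/3<\gamma<2.99$, i.e., between Theorem~\ref{thm:SW} and Remark~\ref{rem:SWfail}.

\end{document}
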